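# Permutation-Based Confidence Envelopes with a Data-Driven Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

Permutation methods can bound the number of false discoveries among $m$ hypotheses simultaneously over all rejection thresholds. The shape of such an envelope is normally fixed in advance, because a gap was found in the argument for learning it from the same permutations. In this paper we determine how far the shape can be learned. The natural approach, which calibrates the pointwise permutation quantiles, can have coverage arbitrarily close to zero, even for independent Gaussian variables. We introduce pooled envelopes, which learn their shape and have finite-sample coverage $1-\alpha$ under the usual invariance assumption alone. They form a complete class among monotone rules that do not depend on the scale of the statistics. One of them is within a factor $(m+1)^{\beta/\alpha}$ of the pointwise bound of level $\beta$, for all data, thresholds and $\beta$ at once. For each $\beta$ we find the smallest integer factor that any valid method can guarantee. It is about $m^{1/(\lfloor\alpha/\beta\rfloor+1)}$, whereas a fixed shape cannot do better than about $\sqrt m$. A shortcut for closed testing extends the bounds to all subsets of hypotheses.

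## 1 Introduction

When thousands of hypotheses are tested, as in brain imaging or gene expression studies, the rejection threshold is seldom chosen before the results are seen. A confidence envelope makes this practice legitimate, since it bounds the number of false discoveries at all thresholds with a single confidence level. The statistics are usually dependent in an unknown way, so it is attractive to compute the envelope from permutations.

The standard construction needs a template, i.e., a nested family of candidate envelopes that is specified beforehand. Permutations only select a member of the family. A suitable template depends on the joint distribution of the statistics, however, and this is the very thing that permutations are meant to reveal. The earliest methods therefore took the shape from the permutations too (Meinshausen and Bühlmann, 2005; Meinshausen, 2006). Blanchard et al. (2020) found a gap in the validity proof of the latter, and Hemerik (2025) calls the resulting restriction to fixed shapes a major limitation. Two questions have remained open. Is it valid to learn the shape and calibrate it on the same data? If not, what is the best that a valid method can do?

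This paper answers both. Our validity argument shares a step with the shortcut of Vesely, Finos and Goeman (2023): a sum statistic over an unknown set can be bounded separately for each transformation, and the bound carries over to the permutation quantile. They apply it to one sum test, chosen in advance. We apply it to the whole curve of exceedance counts, and characterize rules to which such bounds carry over.

The answer to the first question is negative. Moreover, a monotone rule that always exhausts its level cannot learn a shape at all. For the second question we prove a sharp inequality, by which error probabilities assigned to different ranks can be pooled after seeing the data, at no cost. The resulting envelopes exhaust the admissible rules that are monotone and scale-free. We also obtain the exact price of adaptation among all valid methods, monotone or not.

Section 2 reviews earlier work, and Sections 3 and 4 introduce envelopes and monotone rules. Section 5 contains the negative results. We define pooled envelopes in Section 6, study their optimality in Sections 7 and 8, and extend them to arbitrary subsets in Section 9. All proofs are in the appendix.

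## 2 Related work

Confidence envelopes and their link with closed testing are developed in Genovese and Wasserman (2006) and Goeman and Solari (2011). For one prespecified threshold, Hemerik and Goeman (2018b) bound the number of false discoveries by a permutation quantile. This pointwise bound will be our benchmark.

Hemerik et al. (2019), Blanchard et al. (2020) and Andreella et al. (2023) obtain simultaneous bounds from fixed templates. Blain et al. (2022) learn the template from separate training data. Tight envelopes are also available when the joint null distribution is known, as for independent or conformal p-values (Meah et al., 2024; Song et al., 2026).

Two existing approaches allow a data-dependent shape. The closest is that of Hemerik (2025), which keeps the false discovery proportion below one prespecified value over a range of thresholds. Its finite-sample proof requires the null statistics to be invariant conditionally on the non-null ones. We need neither the prespecified value nor this assumption. The other approach combines tests for the $k$-th largest null statistic by a union bound over $k$ (cf. Genovese and Wasserman, 2006; Delattre and Roquain, 2015). Pooling improves every such combination of single-step permutation tests uniformly.

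Several of our tools have precedents. Monotonicity of critical values is central in Romano and Wolf (2005). Weights on ranks appear in the inequalities of Hommel (1983) and Lehmann and Romano (2005), and geometric grids of ranks are a standard peeling device. The proof of Theorem 1 resembles arguments for non-bossy allocation rules (Mishra and Quadir, 2014). The first step in the proof of Theorem 3 is the threshold decomposition known from stack filters (Wendt et al., 1986).

## 3 Confidence envelopes

Let $M=\{1,\dots,m\}$ index the hypotheses, and let $N\subseteq M$ index the true ones. We observe a $B\times m$ matrix of real statistics $T_i^b$, where large values are evidence against the hypothesis. Row $b=1$ comes from the original data, and the other rows, which we call permuted, from transformed data. Fix $\alpha\in(0,1)$, put $h=\lfloor\alpha B\rfloor$, and suppose throughout that $1\le h\le B-2$.

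**Assumption 1.** Given the unordered collection of the $B$ vectors $(T_i^b)_{i\in N}$, the first vector is a uniform draw from that collection.

This is the usual condition for permutation-based multiple testing. Suppose that the null statistics depend only on a part of the data whose distribution is invariant under a group. Then the assumption holds if we use a whole finite group, or the identity and $B-1$ independent uniform elements (Hemerik and Goeman, 2018a). Nothing is required of the columns outside $N$.

For $V\subseteq M$, consider the sum statistics
$$C_V^b(t)=\sum_{i\in V}\mathbf 1\{T_i^b\ge t\},\qquad C^b=C_M^b .$$
Threshold $t$ rejects the set $R(t)=\{i:T_i^1\ge t\}$, which has $C^1(t)$ elements and contains $C_N^1(t)$ false discoveries. A *method* computes a function $u$ from the matrix. It is *valid* if
$$P\big(C_N^1(t)\le u(t)\text{ for all }t\big)\ge1-\alpha$$
for every $N$ and every distribution satisfying Assumption 1.

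For $\beta\in\{1/B,\dots,h/B\}$, let $Q_\beta(t)$ be the $\beta B$-th largest of $C^2(t),\dots,C^B(t)$. This is the pointwise bound, which has confidence $1-\beta$ when $t$ is fixed.

We will follow a toy example with $m=8$, $B=10$ and $\alpha=0.3$. Table 1 shows its counts at three thresholds.

*Table 1. Toy example: counts, and the two envelopes computed in Section 6.*

| $t$ | $C^1(t)$ | $C^2(t),\dots,C^{10}(t)$ | union bound | pooled |
|---|---|---|---|---|
| 3 | 3 | 0, 0, 0, 0, 0, 0, 0, 0, 0 | 0 | 0 |
| 2 | 6 | 3, 0, 0, 0, 0, 0, 0, 0, 0 | 3 | 1 |
| 1 | 8 | 5, 1, 1, 0, 0, 0, 0, 0, 0 | 8 | 3 |

## 4 Monotone rules

The *curve* of a list of at most $m$ numbers gives, for each $t$, how many of them are at least $t$. We compare rows by comparing their curves pointwise.

A *rule* computes $u(t)\in\{0,\dots,m\}$ as a symmetric function of $B-1$ curves. It is used as a method by applying it to $C^2,\dots,C^B$. A rule is *monotone* if raising the curves never lowers $u$. In a collection of $B$ curves, a curve is *flagged* if it exceeds, at some $t$, the envelope computed from the other $B-1$.

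We cannot compute $C_N^b$, but we know that $C_N^b\le C^b$ for each transformation. For monotone rules this row-by-row bound is sufficient.

**Lemma 1.** *A monotone rule that never flags more than $h$ out of $B$ curves is valid.*

The main example is a *template rule*. Given a fixed nested family of functions, it returns the smallest member that lies on or above at least $B-h$ permuted curves. The observed curve is often included in this calibration. The two versions agree unless both cover the observed curve, in which case neither makes a claim.

## 5 Self-calibration

The obvious way to learn a template is to use the pointwise quantiles. Fix a range of thresholds $[t_0,\infty)$, and let $E_j(t)$ be the $(j+1)$-th largest of $C^1(t),\dots,C^B(t)$. The *self-calibrated envelope* of level $\alpha$ is $E_j$, for the largest $j$ such that at most $\alpha B$ of the curves exceed $E_j$ somewhere in the range.

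This is the principle of the quantile bounding function of Meinshausen and Bühlmann (2005), although published implementations differ in details. By symmetry it has correct coverage when $N=M$. Otherwise it can fail, even with independent variables and no Monte Carlo error.

**Proposition 1.** *Consider $n$ independent observations of $m$ independent $\mathcal N(\mu_i,1)$ variables. Test $\mu_i=0$ with absolute one-sample t-statistics, using all $B=2^{n-1}$ sign flips that keep the first sign. For any $t_0>0$ and $\varepsilon>0$ there are $m$ and $\mu_1,\dots,\mu_m$ for which the self-calibrated envelope has coverage below $\varepsilon$.*

One might hope for a different calibration that learns the shape and still uses the whole level. Call a rule *exact* if it flags precisely $h$ rows of every matrix without ties, i.e., with all entries distinct. Equivalently, its error probability is $h/B$ whenever $N=M$ and there are no ties.

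**Theorem 1.** *For every exact monotone rule there is a relation $\succ$ between rows, depending only on the rule, that linearly orders any set of rows without ties. In any matrix without ties, the flagged rows are the $h$ highest in this order.*

Thus a row crosses the envelope if and only if it ranks above the $h$-th highest permuted row. Apart from ties, the sets of rows covered by the envelopes of different data sets are nested, just as for a template. A monotone rule that learns its shape must therefore be conservative for some distributions.

## 6 Pooled envelopes

Choose weights $a_1,\dots,a_m\ge0$ with sum at most $\alpha$, and write $a[k,K]=a_k+\dots+a_K$. Let
$$p(t,k)=\frac{1+\#\{b\ge2:C^b(t)\ge k\}}{B},$$
the permutation p-value for observing $k$ exceedances of $t$.

A union bound excludes $K$ false discoveries when $p(t,K)\le a_K$. We also exclude them when a smaller count $k$ is significant at the pooled level $a[k,K]$. This defines the *pooled envelope*
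$$u_a(t)=\max\big\{K\in\{0,\dots,m\}:\ p(t,k)>a[k,K]\text{ for all }1\le k\le K\big\}.\tag{1}$$
If $K$ satisfies the condition in (1), so does every smaller value. Each weight is now spent in many overlapping intervals, yet no correction is needed.

**Lemma 2.** *The rule $u_a$ flags at most $B(a_1+\dots+a_m)$ out of any $B$ curves.*

**Theorem 2.** *Every pooled envelope is valid.*

In particular, the largest set $R(t)$ with $u_a(t)\le\gamma C^1(t)$ has false discovery proportion at most $\gamma$ with probability at least $1-\alpha$, even if $\gamma$ is chosen post hoc.

In the toy example, put weight $0.1$ on ranks 1, 2 and 4. At $t=1$ no single rank is significant, so the union bound is trivial. However, $p(1,2)=0.2=a[2,4]$ excludes four false discoveries, and $u_a(1)=3$. Likewise $p(2,1)=0.2=a[1,2]$ gives $u_a(2)=1$.

As a default we propose the logarithmic weights
$$a_k=\alpha\,\frac{\log(1+1/k)}{\log(m+1)}.\tag{2}$$

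**Proposition 2.** *With weights (2), for every matrix, every $t$ and every $\beta\in\{1/B,\dots,h/B\}$,*
$$u_a(t)+1\le(m+1)^{\beta/\alpha}\,\{Q_\beta(t)+1\}.$$
*For any weights, $u_a$ can be evaluated at all observed statistics in $O(mB\log(mB))$ operations.*

For instance, take $m=10^5$ and $B=1000$. The factor between the simultaneous 95% envelope and the pointwise 99.9% bound is then at most $1.26$, whatever the dependence. Every template rule of level $\beta$ lies on or above $Q_\beta$. So the same factor applies to the best template of that level, even if it is selected in hindsight for each threshold.

## 7 Complete class

A rule that takes its shape entirely from the data should give the same results after a change of scale, such as from $z$-scores to $-\log$ p-values. We call a rule *scale-free* if $u(t)$ is unchanged when one increasing bijection of $\mathbb R$ is applied to $t$ and to all statistics. Pooled envelopes are monotone and scale-free.

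Call the weights *full* if $a_k=n_k/B$ for integers $n_k$ with sum $h$. Such weights amount to a list of $h$ ranks, in which rank $k$ occurs $n_k$ times. By (1), $u_a(t)\ge K$ if and only if the listed ranks up to $K$ can be matched to distinct permuted rows, each with a count at least equal to its rank. In the toy example at $t=1$, the counts $5,1,1$ accommodate the ranks $1,2$, but not $1,2,4$.

In the next theorem, rules are compared on all matrices and at all thresholds other than the permuted entries themselves.

**Theorem 3.**

*(a) For every valid, monotone and scale-free rule $u$ there are full weights with $u_a\le u$.*

*(b) If the weights are full and $u$ is a valid monotone rule with $u\le u_a$, then $u=u_a$.*

Hence the admissible monotone scale-free rules are precisely the pooled envelopes with full weights. Part (b) does not require $u$ to be scale-free, so no template rule improves them uniformly either. Putting all weight on rank 1 gives the single-step maxT method (Westfall and Young, 1993).

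## 8 Price of adaptation

We now allow any method, including full closed testing with arbitrary local tests. For an integer $c\ge1$, we ask whether it can guarantee
$$u(t)+1\le c\,\{Q_\beta(t)+1\}\qquad\text{for every matrix and every }t.\tag{3}$$

**Theorem 4.** *Let $\beta\in\{1/B,\dots,h/B\}$ and $L=\lfloor\alpha/\beta\rfloor$.*

*(a) A valid method satisfying (3) exists if and only if $c+c^2+\dots+c^{L+1}>m$. In that case a pooled envelope satisfies (3).*

*(b) If $c+c^2+\dots+c^{L+1}\le m/2$, no valid method satisfies (3) on $[t_0,\infty)$ even when $Q_\beta$ is replaced by the self-calibrated envelope of level $\beta$.*

*(c) A template rule can satisfy (3) only if $c+c^2>m$.*

The optimal integer factor thus differs from $m^{1/(L+1)}$ by at most one. The default weights attain the exponent $\beta/\alpha\in(1/(L+1),1/L]$ for all $\beta$ at once. Matching the pointwise bound exactly requires $\beta\le\alpha/m$, whereas a factor 2 is attainable with $\beta$ of order $\alpha/\log m$. For templates the worst-case factor remains at least of order $\sqrt m$, however small $\beta$ is.

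## 9 Shortcut for all subsets

Pooling also defines local tests. We reject a set $V$ if the rule (1) flags the first of the curves $C_V^1,\dots,C_V^B$. The weights $a^{(v)}$ may now depend on $v=|V|$. Closed testing bounds the number of true hypotheses in any $S\subseteq M$ by
$$q(S)=\max\{|V\cap S|:V\text{ is not rejected}\}.$$

Following Vesely et al. (2023), we avoid enumeration by treating together all sets of size $v$ that share at least $z$ elements with $S$. Let $\nu_v(t)$ be the sum of the $v$ largest column frequencies $B^{-1}\#\{b:T_i^b\ge t\}$. Let $\bar u_v(t)$ be the largest $K\in\{1,\dots,v\}$ with
$$p(t,k)>a^{(v)}[k,K]\ \text{ for all }k\le K,\qquad \sum_{l=1}^K l\,a_l^{(v)}<\nu_v(t),\tag{4}$$
and zero if there is none. Define $\bar q(S)$ as the largest $z\le|S|$ for which some $v\in\{z,\dots,m\}$ satisfies
$$\max\{z-|S\setminus R(t)|,\ v-m+C^1(t)\}\le\bar u_v(t)\quad\text{for all }t.\tag{5}$$
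Only the $mB$ entries of the matrix need to be checked as thresholds, so the computation is polynomial in $m$ and $B$.

We compare this bound with closed testing based on the test of Hommel (1983), the standard choice under arbitrary dependence. With $\eta_v=\sum_{l\le v}1/l$, that test rejects $V$ if, for some $K$, its $K$-th smallest p-value is at most $K\alpha/(v\eta_v)$.

**Proposition 3.** *With probability at least $1-\alpha$, $|N\cap S|\le q(S)\le\bar q(S)$ for all $S$.*

*Suppose further that $a_l^{(v)}=\alpha/(l\eta_v)$ for $l\le v$, and that $-T_i^b$ are permutation p-values, obtained by ranking within each column. Then $\bar q(S)$ never exceeds the bound of full closed testing with Hommel's test on these p-values.*

## 10 Discussion

The shape of a permutation envelope can be learned from the data under analysis, without any assumption on the false hypotheses. Self-calibration does not achieve this. Pooling does, and among monotone scale-free rules only the choice of weights remains.

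The proofs of Lemmas 1 and 2 apply to any statistic of a single row with values in $\{0,\dots,m\}$ that decreases with $t$, increases with $V$ and depends only on the columns in $V$. An example is the size of the largest connected set of voxels in $V$ that reach $t$. Pooling therefore also permits a post hoc choice of the cluster-forming threshold in brain imaging.

The results have limits. Proposition 1 uses very large $m$, and does not quantify the error of self-calibration in typical studies. Theorem 4 describes the worst case under Assumption 1, and narrower models may allow a lower price. Finally, a well-chosen template of level $\alpha$ can give smaller bounds than a pooled envelope on a particular data set. We have not compared the two empirically.

## Appendix: Proofs

### Lemma 1

Suppose that $C_N^1(t)>u(t)$ for some $t$. Since $C_N^b\le C^b$ for each $b$, monotonicity shows that $C_N^1$ is flagged among $C_N^1,\dots,C_N^B$. Whether a curve is flagged depends only on that curve and on the unordered collection. By Assumption 1, the event has probability at most $h/B\le\alpha$. ∎

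### Proposition 1

Put $t_1=\max(t_0,n)$. The squared t-statistic of $y\in\mathbb R^n$ is $(n-1)\rho^2/(1-\rho^2)$, where $\rho^2=(\sum y_j)^2/(n\sum y_j^2)$. Unless all $y_j$ have the same sign, the Cauchy–Schwarz inequality gives $\rho^2\le(n-1)/n$, and the absolute statistic is at most $n-1$. Hence each column has at most one entry that reaches $t_1$.

Take $\ell$ null variables, $\lceil\ell^{3/4}\rceil$ weak variables with mean 1, and $2\ell$ strong variables with a common large mean. All events below hold with probability tending to one as $\ell\to\infty$. Let the large mean grow so fast that every observed strong statistic exceeds $t_1$ and all entries of the null and weak columns. The permuted strong statistics are then below $t_1$.

The statistics of a variable depend only on its direction $\omega=y/\|y\|$, up to sign. For a null variable $\omega$ is uniform on the sphere. For a weak variable, its symmetrized density is proportional to
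$$\int_0^\infty s^{n-1}e^{-s^2/2}\cosh\Big(s\sum_j\omega_j\Big)\,ds,$$
which is bounded and strictly increasing in $|\sum_j\omega_j|$.

For $t>0$, the event $\{T_i^1\ge t\}$ is a double cap and a superlevel set of this density. For $b\ge2$, the event $\{T_i^b\ge t\}$ is a double cap of the same area around a different axis, so it has strictly smaller probability. By continuity there is $\delta>0$ such that, for a weak variable,
$$P(T_i^1\ge t)-P(T_i^b\ge t)\ge\delta\qquad(t\in[t_0,t_1],\ b\ge2).$$

First we show that $C^1\ge C^b$ on $[t_0,\infty)$ for all $b\ge2$. On $[t_0,t_1]$, the strong variables contribute a nonnegative amount to $C^1-C^b$. The other variables contribute at least $\delta\ell^{3/4}$ in expectation. Their deviation from it is uniformly $O_P(\ell^{1/2})$, by the Dvoretzky–Kiefer–Wolfowitz inequality applied to each row and type of variable. If $t>t_1$ and $C^b(t)>0$, all observed strong statistics exceed $t$, so $C^1(t)\ge2\ell\ge C^b(t)$.

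It follows that $E_1=\max_{b\ge2}C^b$ on $[t_0,\infty)$, and only the first curve can exceed it. As $h\ge1$, the self-calibrated envelope is at most $E_1$.

Next choose $\tau_\ell$ so that the maximum of a null column reaches $\tau_\ell$ with probability $\ell^{-7/8}$. Then $\tau_\ell>t_1$ eventually, and the number of null entries above $\tau_\ell$ tends to infinity in probability. Since the density above is bounded, the expected number of weak entries above $\tau_\ell$ is $O(\ell^{-1/8})$. Thus $C^b=C_N^b$ on $[\tau_\ell,\infty)$ for $b\ge2$.

List the null entries above $\tau_\ell$ in decreasing order and record their rows. They belong to different columns. By sign invariance and independence, given the orbits of the columns, these labels are independent and uniform on $\{1,\dots,B\}$.

In an infinite sequence of such labels, the probability that 1 is strictly the most frequent among the first $j$ tends to $1/B$, by symmetry and because ties have vanishing probability. This event therefore occurs infinitely often with probability at least $1/B$, and so with probability one by the Hewitt–Savage zero–one law. Consequently, with probability tending to one, some $t\ge\tau_\ell$ has
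$$C_N^1(t)>\max_{b\ge2}C_N^b(t)=E_1(t).\qquad∎$$

### Theorem 1

All matrices in this proof are without ties. We need two facts.

(i) Raising a flagged row, or lowering an unflagged row, does not change which positions are flagged. In the first case that row stays flagged and, by monotonicity, no other row becomes flagged. In the second case it stays unflagged and no other row loses its flag. In both cases exactness forces the set to stay the same.

(ii) If a row $w$ lies above a flagged row $w'$, then $w$ is flagged. Indeed, by symmetry and monotonicity, the envelope that $w$ faces is at most the one that $w'$ faces.

Write $x\succ y$ if $x$ is flagged and $y$ is unflagged in some matrix. Suppose that $x\succ y$ and $y\succ x$. Choose $h-1$ high rows and $B-h-1$ low rows, with distinct entries respectively above and below all entries of the two matrices involved. In each matrix keep $x$ and $y$. One at a time, replace the other flagged rows by the high rows and the other unflagged rows by the low rows. By (i), we obtain the same collection with two different sets of flags, which is impossible. So $\succ$ is asymmetric.

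Now take two or three rows without ties. Complete them to a matrix with $h-1$ high rows and as many low rows as needed, which is possible since $B\ge h+2$. By (ii), if none of the given rows were flagged, there would be at most $h-1$ flags. If two were flagged, there would be at least $h+1$. Hence exactly one is flagged.

Thus any two such rows are comparable and no three form a cycle, so $\succ$ is a linear order on any set of rows without ties. By definition, the $h$ flagged rows of a matrix rank above all its other rows. ∎

### Lemma 2

Call the curves $C^1,\dots,C^B$. If curve $b$ is flagged, there is a threshold $t_b$ at which $K_b=C^b(t_b)$ violates the condition in (1), for some $k_b\le K_b$. Since curve $b$ itself reaches $k_b$ at $t_b$, this means
$$\#\{d:C^d(t_b)\ge k_b\}\le B\,a[k_b,K_b].\tag{6}$$

Select a flagged curve $b$ with the smallest $t_b$. Every flagged curve $d$ with $K_d\ge k_b$ satisfies
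$$C^d(t_b)\ge C^d(t_d)=K_d\ge k_b.$$
By (6) there are at most $B\,a[k_b,K_b]$ such curves, including $b$. Set them aside.

All remaining flagged curves have $K_d<k_b$. Repeat the selection among them until none is left. The selected intervals $[k_b,K_b]$ are pairwise disjoint, so the number of flagged curves is at most $B\sum_ka_k$. ∎

### Theorem 2

Raising the permuted curves cannot lower $p(t,k)$, so $u_a$ is monotone. By Lemma 2 it flags at most $\lfloor\alpha B\rfloor=h$ curves, and Lemma 1 applies. ∎

### Proposition 2

Let $k=Q_\beta(t)+1$ and $K=u_a(t)$. The inequality is trivial if $K<k$. Otherwise, since at most $\beta B-1$ permuted counts reach $k$,
$$\beta\ge p(t,k)>a[k,K]=\alpha\,\frac{\log\{(K+1)/k\}}{\log(m+1)}.$$
This gives $K+1<k(m+1)^{\beta/\alpha}$.

For the computation, sort each row once and store the cumulative weights. At a given $t$, finding and sorting the counts takes $O(B\log(mB))$ operations. The function $p(t,\cdot)$ is constant on at most $B$ intervals. Only their left endpoints $k$ matter in (1), because $a[k,K]$ decreases with $k$. For each endpoint, bisection finds the smallest $K\ge k$ with $a[k,K]\ge p(t,k)$, if any. The least of these values is $u_a(t)+1$, and $u_a(t)=m$ if there is none. ∎

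### Theorem 3

We use the following *staircase* matrix. Take levels $\lambda_1>\dots>\lambda_{m+1}$ and integers $n_1,\dots,n_m\ge0$ with sum at most $B$. There are $n_K$ rows of type $K$, each with $K$ entries equal to $\lambda_K$. All other entries of the matrix equal $\lambda_{m+1}$. At a threshold in $(\lambda_{K+1},\lambda_K]$, a row of type $l\le K$ has count $l$, and every other row has count zero.

Putting the rows of a fixed matrix in uniformly random order satisfies Assumption 1 with $N=M$. This is itself a permutation problem, with cyclic shifts of the rows as the group. Hence a valid rule flags at most $h$ rows of any matrix.

Let $Z_K$ be the vector of $B-1$ counts with $n_l$ entries equal to $l$ for each $l\le K$, and zeros elsewhere. For $a_k=n_k/B$, the condition in (1) reads
$$\#\{b\ge2:C^b(t)\ge k\}\ge n_k+\dots+n_K\qquad(k\le K).$$
Therefore
$$u_a(t)\ge K\iff\text{the permuted counts, suitably ordered, dominate }Z_K.\tag{7}$$

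(a) Let $x$ and $y$ be two arrays of permuted rows, and let $t$ and $t'$ be thresholds that are not entries of $x$ and $y$, respectively. Suppose that the counts of $x$ at $t$ are, row by row, at most those of $y$ at $t'$.

Choose an increasing bijection $\varphi$ with $\varphi(t)=t'$. Let it send the entries of $x$ above $t$ below all entries of $y$ that exceed $t'$, and the other entries of $x$ below all entries of $y$. Each row of $\varphi(x)$ then lies below the corresponding row of $y$, so
$$u(t;x)=u(t';\varphi(x))\le u(t';y).$$
Thus, away from the entries, $u(t)=g(C^2(t),\dots,C^B(t))$ for a symmetric nondecreasing function $g$.

Define $n_1,n_2,\dots$ recursively. Let $n_K$ be the smallest integer in $\{0,\dots,B-1-\sum_{l<K}n_l\}$ for which $g(Z_K)\ge K$. If there is none, put $n_K=B-\sum_{l<K}n_l$ and set all later values to zero.

Consider a row of type $K$ in the resulting staircase, at a threshold in $(\lambda_{K+1},\lambda_K)$. Its count is $K$. The other rows have the counts that the recursion examined for the value $n_K-1$, at which $g<K$. So the row is flagged.

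Validity gives $\sum_Kn_K\le h<B$. In particular, the recursion always finds an integer, and $g(Z_K)\ge K$ for all $K$. By (7), $u_a(t)\ge K$ implies $u(t)\ge g(Z_K)\ge K$. Adding weight until the sum is $h/B$ can only lower $u_a$.

(b) Suppose that $u(t;x)<K=u_a(t;x)$, where $t$ is not an entry of $x$. Choose $\lambda_1,\dots,\lambda_K$ above $t$ but below all entries of $x$ that exceed $t$. Choose the other levels below $t$ and below all entries of $x$. Form the staircase with $n_l=Ba_l$ rows of each type $l$, plus one extra row of type $K$.

If any row of type $K$ is removed, the others have counts $Z_K$ at $t$. By (7) and the choice of levels, they lie below the rows of $x$ after reordering. By monotonicity their envelope at $t$ is less than $K$, so every row of type $K$ is flagged.

For a row of type $l\ne K$ and $s\in(\lambda_{l+1},\lambda_l)$, the other rows give $p(s,l)=n_l/B=a_l$. Hence $u(s)\le u_a(s)<l$, and this row is flagged too. In total $h+1$ rows are flagged, contradicting validity. ∎

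### Theorem 4

Put $K_0=0$ and $K_j=c(K_{j-1}+1)=c+\dots+c^j$.

(a) Suppose that $K_{L+1}>m$. Give weight $\beta$ to each rank $K_j\le m$ with $j\ge1$. There are at most $L$ of these, so the total is at most $\alpha$.

Let $k=Q_\beta(t)+1$. If $ck>m$, then (3) is trivial. Otherwise choose $j$ with $K_{j-1}<k\le K_j$. Then $K_j\le ck$, so $a[k,ck]\ge\beta\ge p(t,k)$ and $u_a(t)<ck$.

Conversely, suppose that $K_{L+1}\le m$. Build a staircase with $\beta B$ rows of each of the types $K_1,\dots,K_{L+1}$, stopping early if all $B$ rows are used. Put the rows in random order and take $N=M$. The first row has one of these types with probability $\min\{1,(L+1)\beta\}>\alpha$.

If its type is $K_j$, take $t=\lambda_{K_j}$. At most $\beta B-1$ permuted counts exceed $K_{j-1}$, so $Q_\beta(t)\le K_{j-1}$. Now (3) gives $u(t)<K_j=C_N^1(t)$. The method is therefore not valid.

(b) Use the same random staircase on $m-K_{L+1}\ge K_{L+1}$ null columns, with its lowest level below $t_0$ and the other levels above $t_0$. The remaining $K_{L+1}$ columns are non-null. If the first row has type $K_j$, they equal $\lambda_1$ in all rows of that type. In every other row, and in every other case, they equal the lowest level. Assumption 1 holds.

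Suppose that the first row has type $K_j$, and let $d\le\beta B$ be the number of rows of that type. On $[t_0,\lambda_1]$ these rows have counts at least $K_{L+1}$, and the others at most $K_{L+1}$. Above $\lambda_1$ all counts vanish. So $E_d$ is the maximum of the other curves, and at most $d$ curves exceed it. The self-calibrated envelope of level $\beta$ is thus at most $E_d$, and $E_d(\lambda_{K_j})\le K_{j-1}$. We conclude as in (a).

(c) Suppose that $m\ge c+c^2$. Let row $x$ have $c$ entries equal to 2 and the others equal to 0, and let row $y$ have all entries equal to 1. Let $u_x$ and $u_y$ be the envelopes when all permuted rows equal $x$ and $y$, respectively. In each case $Q_\beta$ is the common curve, and a template rule covers it. Together with (3), this gives
$$u_x(2)\ge c>u_y(2),\qquad u_y(1)\ge m\ge c(c+1)>u_x(1).$$
The two envelopes cross, so they cannot belong to a nested family. ∎

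### Proposition 3

By Lemma 2 and Assumption 1, $N$ is rejected with probability at most $\alpha$. If it is not rejected, $|N\cap S|\le q(S)$ for all $S$.

Let $V$ be a non-rejected set of size $v$, and suppose that $K=C_V^1(t)\ge1$. For each $k\le K$,
$$a^{(v)}[k,K]<B^{-1}\#\{b:C_V^b(t)\ge k\}\le p(t,k).$$
Summing the first inequality over $k$ gives
$$\sum_{l\le K}l\,a_l^{(v)}<B^{-1}\sum_bC_V^b(t)\le\nu_v(t).$$
Hence (4) holds, and $C_V^1(t)\le\bar u_v(t)$ for all $t$. With $z=|V\cap S|$, the left side of (5) is at most $C_V^1(t)$. This proves $q(S)\le\bar q(S)$.

For the comparison, let $(z,v)$ satisfy (5). Form $V^*$ from the $z$ smallest observed statistics in $S$ and the $v-z$ smallest remaining ones, as in the path of Vesely et al. (2023). Of the first group, $e=(z-|S\setminus R(t)|)_+$ reach $t$. Of the second, $(v-m+C^1(t)-e)_+$ do. Thus
$$C_{V^*}^1(t)=\max\{0,\ z-|S\setminus R(t)|,\ v-m+C^1(t)\}\le\bar u_v(t).$$

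Suppose that Hommel's test rejects $V^*$, so that its $K$-th smallest p-value $\xi$ is at most $K\alpha/(v\eta_v)$. In each column, at most a proportion $\xi$ of the permutation p-values is $\xi$ or smaller. Therefore
$$\nu_v(-\xi)\le v\xi\le K\alpha/\eta_v=\sum_{l\le K}l\,a_l^{(v)}.$$
By (4), $\bar u_v(-\xi)<K\le C_{V^*}^1(-\xi)$, a contradiction. So Hommel's test does not reject $V^*$, and its closed testing bound for $S$ is at least $|V^*\cap S|\ge z$. ∎
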